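# Optimal field-free molecular orientation for a given pulse area at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much field-free orientation of a linear polar molecule can be produced by a field of given absolute area $A=(\mu/\hbar)\int|\boldsymbol{\mathcal E}|\,dt$. For the untruncated rigid rotor at any fixed temperature, the optimum over all pulse shapes is proved to be $1-\Gamma/A^2+O(A^{-5/2+\delta})$ for every $\delta>0$. The constant $\Gamma$ is an explicit Boltzmann average of squared Bessel zeros, obtained for both linear and unrestricted polarization. The law is attained by weak fields with zero time integral, which combine kicks with resonant composite pulses. These fields reach the thermal kinematic bound for the states $J\le N$, in all magnetic sectors at once, with an area $N+O(N^{1/2+\delta})$. At zero temperature this is asymptotically one quarter of the area used by sequential ladder climbing.

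## I. Introduction

Field-free orientation of polar molecules relies on a rotational wave packet containing states of both parities [1]. Perfect orientation needs infinitely many states, so the usual approach is to fix a cutoff $J\le N$ and aim at the best state below it [2]. Optimal control calculations identified rotational ladder climbing as an efficient route to such states [3].

Hong, Fan, Shu, and Henriksen [4] derived amplitude and phase conditions for $N=2$ from a first-order Magnus description, reaching $\langle\cos\theta\rangle=0.7746$ from the ground state. Multicolor fields were studied in Ref. [5]. Hong *et al.* [6] then gave an analytical sequence of $N$ resonant subpulses for every cutoff. At finite temperature, unitarity imposes a kinematic bound [7,8]. Ahmad [8] recently found that the sequence of Ref. [6] falls 10–40% short of this bound for LiH above 10 K, because the sectors with different $M$ need different pulses.

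Trains of kicks can squeeze the angular distribution without limit [9], and the rotor is approximately controllable, also simultaneously in the $M$ sectors [10,11]. The $L^1$ norm of the field has been used to estimate control costs and truncation errors [12,13], and its minimum is known for the lowest transition of a planar rotor [14]. To our knowledge, these works leave open the best orientation available for a given amount of field.

In this work, we solve that problem asymptotically. We replace the cutoff by a constraint on the absolute area ($\hbar=1$),

$$A=\mu\int|\boldsymbol{\mathcal E}(t)|\,dt, \tag{1}$$

which is the total kick strength in the case of impulsive pulses. Let $\mathcal O(A)$ be the supremum of the post-pulse thermal orientation over all fields of area at most $A$. We prove that, as $A\to\infty$,

$$\boxed{\;\mathcal O(A)=1-\frac{\Gamma}{A^2}+O\!\left(A^{-5/2+\delta}\right)\;} \tag{2}$$

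for every fixed temperature and every $\delta>0$, with $\Gamma$ given in Eq. (8). The result holds for the full rotor, with no rotating-wave or Magnus approximation.

Section II derives an upper bound and constructs fields that match it. Section III obtains Eq. (2) and compares it with earlier schemes. Section IV concludes.

## II. Theoretical Methods

The Hamiltonian is $\hat H=B\hat J^2-\mu\boldsymbol{\mathcal E}(t)\cdot\boldsymbol\Omega$, where $\boldsymbol\Omega$ is the unit vector along the molecular axis and $\Omega_z=\cos\theta$. Each state $|J,M\rangle$ has initial population $p_J\propto e^{-BJ(J+1)/k_BT}$, with $T\ge0$ fixed. The subscript $\parallel$ refers to fields along $z$, and $*$ to fields with arbitrary time-dependent polarization. Formulas without a subscript hold in both cases.

A field along $z$ conserves $M$. Its transition $n$, from $J=n-1$ to $J=n$, has frequency $2Bn$ and matrix element

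$$m_M(n)=\sqrt{\frac{n^2-M^2}{4n^2-1}},\qquad n>|M|. \tag{3}$$

We work in the interaction picture, where $\boldsymbol\Omega(t)$ has period $T_r=\pi/B$. At multiples of $T_r$ this picture coincides with the Schrödinger picture.

A quantity is called *negligible* if it is $O(N^{-q})$ for every $q$. For example, the states with $J>N^\eta$ have negligible thermal weight for any $\eta>0$, even when weighted by a power of $J$. We fix $0<\delta<1/2$ and take $N$ large.

### A. The maximum degree of orientation below a cutoff

Let $\Pi_N$ project onto $J\le N$. By the three-term recurrence, the eigenvalues of $\Pi_N\cos\theta\,\Pi_N$ in sector $M$ are the zeros in $(-1,1)$ of the associated Legendre function $P_{N+1}^{|M|}$. Denote the $(J-|M|+1)$th largest by $x_{JM}=\cos\theta_{JM}$, for $|M|\le J\le N$. The kinematic bounds [7,8] are

$$\Lambda_\parallel(N)=\sum_{J\le N}\sum_M p_Jx_{JM},\qquad \Lambda_*(N)=\sum_{i\le(N+1)^2}p_i^\downarrow x_i^\downarrow, \tag{4}$$

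where the arrows indicate that all populations and all eigenvalues are sorted in decreasing order. For $T=0$ and $N=2$, both equal $\sqrt{3/5}=0.7746$, the value of Ref. [4].

Let $j_{JM}$ be the $(J-|M|+1)$th positive zero of the Bessel function of order $|M|$. Then

$$J<j_{JM}<\pi(J+1). \tag{5}$$

The lower bound holds because the first zero exceeds $|M|$ and the spacings exceed 1. The upper bound follows from interlacing, since the $k$th zero of order 0 is below $k\pi$ [15].

The function $u=\sqrt{\sin\theta}\,P_{N+1}^{|M|}(\cos\theta)$ obeys $u''+[\nu^2-(M^2-\tfrac14)/\sin^2\theta]u=0$, with $\nu=N+\tfrac32$. On $(0,\pi/2]$ we have $0\le\sin^{-2}\theta-\theta^{-2}\le1$. Sturm comparison with Bessel's equation [16] therefore gives

$$\min\!\left(\frac\pi2,\frac{j_{JM}}{\sqrt{\nu^2+M^2+1}}\right)\le\theta_{JM}\le\frac{j_{JM}}{\sqrt{\nu^2-M^2-1}}, \tag{6}$$

where the upper bound applies if it is at most $\pi/2$. In particular, $\theta_{JM}\ge J/2N$ for all labels, and

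$$1-x_{JM}=\frac{j_{JM}^2}{2\nu^2}+O\!\left(\frac{(J+1)^4}{N^4}\right)\qquad(J\le\sqrt N). \tag{7}$$

For $K_0\le N^{1/4}$, labels with $J\le K_0$ have $\theta_{JM}<4(K_0+1)/N$, whereas labels with $J\ge8(K_0+1)$ do not. Hence *the $(K_0+1)^2$ largest eigenvalues all have labels $J<8(K_0+1)$*. By Eq. (5), so do the $(K_0+1)^2$ smallest $j_{JM}$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the numbers $j_{JM}^2$ in increasing order. They are the Dirichlet eigenvalues of the unit disk. Define

$$\Gamma_\parallel=\frac12\sum_{J,M}p_J\,j_{JM}^2,\qquad \Gamma_*=\frac12\sum_ip_i^\downarrow\lambda_i. \tag{8}$$

We apply Eq. (7) with $K_0=\lfloor N^{1/4}\rfloor$, noting that sorting does not increase a uniform error and that the remaining populations are negligible. This yields

$$1-\Lambda(N)=\Gamma/N^2+O(N^{-3}). \tag{9}$$

### B. An analytical bound for the rotational wave packet

We next show that the area itself acts as a cutoff, using an exponential weight of Combes–Thomas type [17]. Let $\hat{\mathcal J}|J,M\rangle=J|J,M\rangle$. For a unit vector $\mathbf e$, write $\mathbf e\cdot\boldsymbol\Omega(t)=V+V^\dagger$, where $V$ raises $J$ by one. Then

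$$e^{\kappa\hat{\mathcal J}}(V+V^\dagger)e^{-\kappa\hat{\mathcal J}}=(V+V^\dagger)\cosh\kappa+(V-V^\dagger)\sinh\kappa .$$

Conjugation by $i^{\hat{\mathcal J}}$ shows that $\|V-V^\dagger\|=\|V+V^\dagger\|\le1$. Thus $e^{\kappa\hat{\mathcal J}}\psi$ obeys an equation with a bounded generator, in which only the second term changes the norm. If $\psi$ starts from $|J,M\rangle$, then $\|e^{\kappa\hat{\mathcal J}}\psi\|\le e^{\kappa J+A\sinh\kappa}$ at all times.

For $A\ge1$, take $\kappa=A^{-1/3}$, so that $A\sinh\kappa\le A\kappa+1$. We obtain

$$\tau\equiv\|(1-\Pi_N)\psi\|\le\exp\!\left[1-\frac{N-J-A}{A^{1/3}}\right]. \tag{10}$$

For $N=N_+\equiv\lceil A+A^{1/3+\delta}\rceil$ and $J\le A^{1/3}$, the leakage $\tau$ is negligible.

Replacing $\cos\theta$ by $\tilde C=\Pi_N\cos\theta\,\Pi_N-(1-\Pi_N)$ changes the expectation value in $\psi$ by at most $2\tau+2\tau^2$. The eigenvalues of $\tilde C$ are the $x_{JM}$ and $-1$. By Ky Fan's principle [18], the expectation values of $\tilde C$ in $k$ orthonormal states sum to at most the sum of its $k$ largest eigenvalues. We apply this to the evolved states, sector by sector for linear polarization, and sum by parts against the decreasing populations. The result is

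$$\mathcal O(A)\le\Lambda(N_+)+\text{negligible}. \tag{11}$$

### C. The amplitude and phase conditions

**Elementary pulses.** We use periodic averaging [19]. Take a $T_r$-periodic waveform $\mathbf f$, and apply $\mu\boldsymbol{\mathcal E}=\mathbf f/r$ for $r$ periods. The area is $a=\int_0^{T_r}|\mathbf f|\,dt$, independent of $r$. Put $G=\int_0^{T_r}\mathbf f\cdot\boldsymbol\Omega(t)\,dt$. Both $e^{iG/r}$ and the exact one-period propagator differ from $1+iG/r$ by at most $a^2/2r^2$. The full propagator therefore satisfies

$$\|\hat U-e^{iG}\|\le a^2/r. \tag{12}$$

Two waveforms along $z$ are needed.

A *kick* has $f$ equal to $P$ times a non-negative bump of unit integral. As the bump shrinks to $t=0$, $e^{iG}$ converges strongly to $e^{iP\cos\theta}$. Its area is $|P|$, and its signed area is $P$.

A *tone pulse* has $f=(2/T_r)\,\mathrm{Re}\sum_nu_ne^{-2iBnt}$, with finitely many $u_n\neq0$ and $n\ge1$. Its signed area is zero, and

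$$G=\sum_nm_M(n)\big(u_n|n\rangle\langle n-1|+\text{H.c.}\big),\qquad a\le\sqrt2\,\Big(\sum_n|u_n|^2\Big)^{1/2}. \tag{13}$$

The area bound follows from the Cauchy–Schwarz and Parseval relations. It shows that driving $n_w$ transitions together with $|u_n|=1$ costs only $O(\sqrt{n_w})$.

Any finite sequence of these ideal operations can be realized on finitely many states with arbitrarily small error. One first narrows the kicks and then increases $r$, which also makes the peak field arbitrarily small. Convolution with a narrow normalized bump makes the field smooth without raising its area or changing its time integral. We may therefore work with the ideal operations. Their inverses have the same area.

**Composite pulses.** From now on, set

$$\eta=\min(\delta/7,\,1/50),\qquad K=\lfloor N^\eta\rfloor,\qquad R=\tfrac12(K+1)(K+2).$$

A tone with $|u_n|=1$ acts on its two levels as $\exp[i\vartheta(X\cos\phi+Y\sin\phi)]$. Here $X,Y,Z$ are Pauli matrices, $\phi$ is set by the carrier phase, and $\vartheta=m_M(n)$. We control the dependence on $M$ by composite pulses [20,21].

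We use Theorems 3 and 5 of Ref. [22], in the following form. Let $D$ be even, and let $F(\vartheta)=\sum_{|j|\le D,\ j\ \mathrm{even}}a_je^{ij\vartheta}$ have real coefficients and satisfy $|F|\le1$. Then there are phases $\phi_0,\dots,\phi_D$ such that, for $0\le\vartheta\le\pi$,

$$e^{i\phi_0Z}\prod_{j=1}^De^{i\vartheta X}e^{i\phi_jZ}=\mathrm{Re}F+iX\,\mathrm{Im}F+i(\gamma_yY+\gamma_zZ), \tag{14}$$

with real $\gamma_{y,z}(\vartheta)$ and $\gamma_y^2+\gamma_z^2=1-|F|^2$. The two real polynomials in those theorems are $\mathrm{Re}F$ and $\mathrm{Im}F/\sin\vartheta$, viewed as functions of $\cos\vartheta$.

Let $\alpha(\vartheta)$ be smooth, odd, and $\pi$-periodic, with $|\alpha^{(j)}|\le C_jh^{-j}$ for all $j\ge0$ and $1/N\le h\le1$. The Fourier coefficients of $e^{i\alpha}$ are real, vanish for odd $j$, and are $O((h|j|)^{-q})$ for every $q$. Truncation at an even $D\simeq N^\eta/h$ leaves a negligible uniform error $\epsilon$. Dividing by $1+\epsilon$ gives an admissible $F$, for which Eq. (14) equals $e^{i\alpha(\vartheta)X}+O(\sqrt\epsilon)$.

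Moving all $Z$ rotations to the left turns the product into $D$ tones followed by one $Z$ rotation. Evaluation at $\vartheta=0$ shows that this last rotation is $1+O(\sqrt\epsilon)$, so it can be omitted. Shifting all carrier phases by $\pi/2$ gives rotations about $Y$, and three Euler rotations give any element of SU(2). Two choices of $\alpha$ are used, both with negligible error.

- *Common rotations.* For $n>2K$ and $|M|\le K$, all $m_M(n)$ lie in $[0.4,0.6]$. Taking $\alpha$ constant there, with $h=1$, produces the same rotation in all these sectors. Rotations on $n_w$ disjoint pairs of levels can run simultaneously, with total area $O(N^\eta\sqrt{n_w})$.
- *Selective rotations.* Since $m_M^2-m_{M+1}^2=(2M+1)/(4n^2-1)$, the values $m_M(n)$ for $0\le M<n$ are separated from each other and from zero by at least $1/(8n^2)$. A bump of half-width $h=1/(16n^2)$ around one of them rotates only the chosen sectors $\pm M$. The area is $O(n^2N^\eta)$.

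Finally, consider $d>R$ consecutive levels. Any orthonormal set of at most $R$ vectors on these levels can be mapped onto any other set of the same size by at most $2Rd$ rotations of neighboring levels [23]. Indeed, successive rotations $(c,c')\mapsto(\sqrt{|c|^2+|c'|^2},0)$ bring either set to the first basis vectors. On $n_w$ disjoint windows of at most $d$ levels, all above $J=2K$, common rotations perform such maps simultaneously with area

$$O\big(R\,d\,N^\eta\sqrt{n_w}\big). \tag{15}$$

### D. Transport of a wave packet by a kick

Let $N^{6\eta}\le\ell\le N$ and $\sigma=\sqrt\ell$. Choose signs $\varsigma,v=\pm1$ and a position $y$ such that $y$ and $y+v\ell/2$ are both at least $\ell/2$. With a fixed nonzero smooth bump $b\ge0$ supported in $[-1,1]$, define the normalized packet

$$g_J=(i\varsigma v)^J\chi_0(J-y),\qquad\chi_0(\xi)\propto b(\xi/\sigma). \tag{16}$$

*In every sector $|M|\le K$, the kick $P=\varsigma\ell/2$ carries $g$ into the levels $|J-y-v\ell/2|\le2\sigma$, up to a negligible error.*

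To prove this, write the amplitudes of $e^{i\varsigma t\cos\theta}g$ as $(i\varsigma v)^Jc_J(t)$, for $0\le t\le\ell/2$. They satisfy

$$\dot c_J=v\,[m_M(J)c_{J-1}-m_M(J+1)c_{J+1}].$$

The ansatz $c_J=\chi(t,J-y-vt)$ gives $\partial_t\chi=L_t\chi$, where

$$L_t\chi=v\Big[\chi'(\xi)-\frac{\chi(\xi+1)-\chi(\xi-1)}2+\varepsilon(z)\chi(\xi-1)-\varepsilon(z+1)\chi(\xi+1)\Big],$$

with $z=\xi+y+vt$ and $\varepsilon(z)=m_M(z)-\tfrac12$.

The function $\varepsilon$ is analytic and $O(K^2/|z|^2)$ for $|z|\ge2K$. For $|\xi|\le2\sigma$ we have $z\ge\sigma^2/4$, and $K^2\le\sigma$. Cauchy's estimates then give $\sigma^j|\varepsilon^{(j)}(z)|\le C_j\sigma^{-3}$. The first two terms of $L_t\chi$ together are bounded by $\sup|\chi'''|/6$. Thus, for $\chi$ supported in $|\xi|\le2\sigma-1$,

$$\|L_t\chi\|_j\le C_j\sigma^{-3}\|\chi\|_{j+3},\qquad\|\chi\|_j\equiv\max_{i\le j}\sigma^i\sup|\chi^{(i)}|.$$

Define $\chi_{p+1}(t)=\int_0^tL_{t'}\chi_p(t')\,dt'$. Then $\chi_p$ is supported in $|\xi|\le\sigma+p$. Since $t\le\sigma^2$, it satisfies $\|\chi_p\|_j=O(\sigma^{-p-1/2})$.

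The sum $\chi_0+\dots+\chi_p$ solves the equation with residual $-L_t\chi_p$. This residual occupies $O(\sigma)$ levels, so its norm is $O(\sigma^{-p-3})$. By unitarity, the sum differs from the exact state by $O(\sigma^{-p-1})$. Because $p$ is arbitrary and $\sigma\ge N^{3\eta}$, the claim follows.

### E. A coherent control scheme with kicks and tone pulses

For each $0\le M\le K$, choose orthonormal targets $\Phi_{JM}$, $M\le J\le K$, in sector $M$ below the cutoff $N$. There are $R$ targets in total. Sector $-M$ is assigned the same coefficients and evolves identically.

*For any such choice, one field along $z$ maps every $|J,M\rangle$ with $J\le K$ to $\Phi_{JM}$ with negligible error. It is smooth, has zero time integral, can be made arbitrarily weak, and has area*

$$A\le N+N^{1/2+\delta}. \tag{17}$$

The estimates are uniform in the targets. We construct the inverse process, which takes the targets to the states $|J,M\rangle$. Its main feature is that one kick can move many packets at once, in both directions.

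Put $\ell_k=N/2^k$, and choose $s$ with $N^{6\eta}\le\ell_s<2N^{6\eta}$. For $1\le k\le s$, set $\sigma_k=\sqrt{\ell_k}$ and let $W_k(x)$ be the window $|J-x|\le8R\sigma_k$. For large $N$, its half-width is below $\ell_k/8$. This window contains $R$ disjoint packets of the form (16), centered at $x+3j\sigma_k$ for $j=1,\dots,R$.

We regard all $R$ evolving vectors as sequences in $J$, disregarding their sector labels. Their restrictions to any window span a space of dimension at most $R$. Common rotations can therefore map this space into the span of the $R$ packets. After a kick of strength $\pm\ell_k/2$, the contents of the window lie within $5R\sigma_k$ of $x+v\ell_k/2$. The direction $v$ can be chosen separately for each window. All statements about supports here hold up to negligible errors.

**Step 1: localization.** Divide $0\le J\le N$ into the blocks $[i\ell_s,(i+1)\ell_s)$, $0\le i<2^s$, with $J=N$ included in the last one. Map the contents of block $i$ into $W_s((i+\tfrac12)\ell_s)$. For $i\ge1$, use common rotations. By Eq. (15), their area is $O(R\ell_sN^\eta\sqrt{N/\ell_s})=O(N^{1/2+6\eta})$. In block 0, use selective rotations, one sector at a time. Their area is $O(K\cdot R\ell_s\cdot\ell_s^2N^\eta)=O(N^{22\eta})$.

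**Step 2: merging.** For $k=s,s-1,\dots,1$, the vectors occupy the $2^k$ windows $W_k((i+\tfrac12)\ell_k)$. Convert their contents into packets moving upward for even $i$ and downward for odd $i$. Apply one kick $P=+\ell_k/2$. Windows $2i$ and $2i+1$ meet at $(2i+1)\ell_k=(i+\tfrac12)\ell_{k-1}$, inside a window of the next stage. After $k=1$, the vectors lie in $W_1(N/2)$.

**Step 3: descent.** For $k=1,\dots,s$, the vectors occupy $W_k(\ell_k)$. Convert them into downward packets and apply $P=-\ell_k/2$. They arrive within $5R\sigma_k$ of $\ell_k/2$. For $k<s$ this region is inside $W_{k+1}(\ell_{k+1})$, since $5\sqrt2<8$. For $k=s$ it is inside block 0.

**Step 4: final rotations.** The vectors of each sector are still orthonormal. Their restrictions to block 0 differ negligibly from an orthonormal set. Selective rotations map this set to the states $|J,M\rangle$, with area $O(N^{22\eta})$.

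The kicks of Steps 2 and 3 have opposite signs and equal strengths, so the signed area is exactly zero. Their absolute area is

$$2\sum_{k=1}^s\frac{\ell_k}2=N(1-2^{-s})<N.$$

By Eq. (15), the tones at each of these $2s=O(\log N)$ stages cost

$$O\big(R\cdot R\sigma_k\cdot N^\eta\,2^{k/2}\big)=O(N^{1/2+5\eta}).$$

The total area is therefore at most $N+O(N^{1/2+6\eta})$, which implies Eq. (17). Only polynomially many uniformly negligible errors have been added, so their sum is negligible. Inverting the sequence completes the construction.

## III. Results and discussion

### A. Linearly polarized fields

Choose $\Phi_{JM}$ to be the eigenvector belonging to $x_{JM}$. Initial states with $J>K$ have negligible weight. The scheme then gives the orientation $\Lambda_\parallel(N)$, up to a negligible error, at every full revival after the pulse. Thus a single field of area $N+o(N)$ reaches the bound of Refs. [7,8] in all relevant sectors simultaneously.

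For $N_-=\lfloor A-A^{1/2+\delta}\rfloor$, Eq. (17) fits within the area $A$. Together with Eq. (11), this gives

$$\Lambda_\parallel(N_-)-O(A^{-q})\le\mathcal O_\parallel(A)\le\Lambda_\parallel(N_+)+O(A^{-q}) \tag{18}$$

for every $q$. Inserting Eq. (9) proves Eq. (2) with $\Gamma=\Gamma_\parallel$.

The optimal fields can be taken weak and with zero time integral, so neither restriction changes the law. The leading term of Eq. (17) is also optimal for general state preparation. By Eq. (10), reaching $|N,0\rangle$ from the ground state requires $A\ge N-O(N^{1/3})$.

### B. Fields with arbitrary polarization

To reach $\Lambda_*$, we first permute the thermal populations. Consider the circularly polarized tones

$$\mathbf f=T_r^{-1}\big(\cos(2Bnt-\phi),\ \pm\sin(2Bnt-\phi),\ 0\big).$$

They have unit area and zero time integral. Their generator $G$ couples only the disjoint pairs $|n-1,M\rangle$ and $|n,M\pm1\rangle$, with

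$$\vartheta=\frac12\sqrt{\frac{(n\pm M)(n\pm M+1)}{4n^2-1}},\qquad|M|<n.$$

These values are below $1/2$, and their squares are separated from each other and from zero by at least $1/(8n^2)$. The values themselves therefore have at least this separation. A selective composite pulse can thus exchange any one such pair, up to phases, with area $O(n^2N^\eta)$. Linearly polarized selective pulses do the same for $|n-1,0\rangle$ and $|n,0\rangle$.

These pairs form a connected graph on the $(K+1)^2$ states with $J\le K$. Any permutation of these states needs at most $(K+1)^4$ exchanges, with total area $O(N^{7\eta})$.

Take $K_0=\lfloor K/8\rfloor-1$. By Sec. II A, the $(K_0+1)^2$ largest eigenvalues have labels $J\le K$. For each $i\le(K_0+1)^2$, move the $i$th largest population to the label of $x_i^\downarrow$, and then apply the field of Sec. III A. The added area is absorbed in Eq. (17), and the other populations are negligible. This proves Eqs. (18) and (2) for arbitrary polarization.

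At $T=0$ the two constants coincide:

$$\Gamma_\parallel=\Gamma_*=\tfrac12j_{00}^2=2.8916\ldots$$

For $T>0$ we have $\Gamma_*<\Gamma_\parallel$ by the rearrangement inequality, since $p_1>p_2$ while $j_{10}=5.52\ldots$ exceeds $j_{22}=5.13\ldots$. Shaping the polarization therefore improves the leading term exactly when $T>0$.

Weyl's law for the disk gives $\lambda_i\sim4i$, and the $i$th most populated state has $i\sim J^2$. Hence $\Gamma_*\sim2k_BT/B$ as $T\to\infty$, where the limit $A\to\infty$ is taken first.

### C. Comparison with sequential ladder climbing

The scheme of Ref. [6] prepares the optimal $T=0$ amplitudes $c_J\propto\sqrt{2J+1}\,P_J(x_{00})$. Its $n$th subpulse has rotation angle $\beta_n$, with

$$\cos^2\beta_n=1-S_n/S_{n-1},\qquad S_n=\sum_{J\ge n}c_J^2.$$

For separated narrow-band subpulses, averaging the absolute value of the carrier gives the area $4\beta_n/[\pi m_0(n)]$ for each one.

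The Gauss–Legendre weight formula gives $c_N^2=(2N+1)(1-x_{00}^2)/(N+1)^2$, which is of order $N^{-3}$. Consequently,

$$\sum_n\cos^2\beta_n\le\sum_n\ln\frac{S_{n-1}}{S_n}=\ln c_N^{-2}=O(\log N).$$

By the Cauchy–Schwarz inequality, $\sum_n(\pi/2-\beta_n)=O(\sqrt{N\log N})$. Since $m_0(n)=\tfrac12+O(n^{-2})$, the total area is $4N+O(\sqrt{N\log N})$.

The present scheme prepares the same state with asymptotically one quarter of this area. At equal area, its deficit $1-\langle\cos\theta\rangle$ is smaller by a factor tending to 16. Equation (11) shows that no field can improve this limiting factor.

These statements are asymptotic. We have not optimized the constants in the remainder or the duration, which spans many revival periods. At small $N$, the composite pulses may cost more than sequential climbing. The construction also assumes a rigid rotor without decoherence. The upper bound (11) remains valid with centrifugal distortion, since it holds for any field-free energies that depend only on $J$.

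## IV. Conclusion

We have derived the sharp large-area law $1-\mathcal O(A)\sim\Gamma/A^2$ for field-free orientation of a linear polar molecule, at every temperature and for both linear and unrestricted polarization. A field of area $A$ cannot populate levels appreciably beyond $J=A$. Conversely, a binary tree of kicks combined with parallel composite pulses prepares the optimal thermal state below almost the same cutoff. The finite-subspace optima of earlier work thereby become asymptotic limits on all control fields of a given area. Determining the next term in Eq. (2) and the shortest duration compatible with it remains open.

## References

[1] C. P. Koch, M. Lemeshko, and D. Sugny, Rev. Mod. Phys. **91**, 035005 (2019).

[2] D. Sugny *et al.*, Phys. Rev. A **69**, 033402 (2004).

[3] J. Salomon, C. M. Dion, and G. Turinici, J. Chem. Phys. **123**, 144310 (2005).

[4] Q.-Q. Hong, L.-B. Fan, C.-C. Shu, and N. E. Henriksen, arXiv:2105.13690 (2021).

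[5] J.-P. Zhang, S. Wang, and N. E. Henriksen, Phys. Rev. A **107**, 033118 (2023).

[6] Q.-Q. Hong, D. Dong, N. E. Henriksen, F. Nori, J. He, and C.-C. Shu, Phys. Rev. Research **7**, L012049 (2025).

[7] D. Sugny *et al.*, arXiv:quant-ph/0510114 (2005).

[8] T. Ahmad, arXiv:2606.21164 (2026).

[9] I. Sh. Averbukh and R. Arvieu, Phys. Rev. Lett. **87**, 163601 (2001); M. Leibscher, I. Sh. Averbukh, P. Rozmej, and R. Arvieu, arXiv:quant-ph/0306146 (2003).

[10] U. Boscain, M. Caponigro, and M. Sigalotti, arXiv:1302.4173 (2013).

[11] T. Chambrion and E. Pozzoli, arXiv:2202.04689 (2022).

[12] U. Boscain, M. Caponigro, T. Chambrion, and M. Sigalotti, Commun. Math. Phys. **311**, 423 (2012).

[13] N. Boussaïd, M. Caponigro, and T. Chambrion, IEEE Trans. Autom. Control **58**, 2205 (2013).

[14] N. Boussaïd, M. Caponigro, and T. Chambrion, arXiv:1302.0815 (2013).

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Chap. XV.

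[16] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 1.82.

[17] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[18] K. Fan, Proc. Natl. Acad. Sci. USA **35**, 652 (1949).

[19] T. Chambrion, Automatica **48**, 2040 (2012).

[20] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[21] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[22] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838 (2018).

[23] M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
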